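\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand\Q{\mathbb{Q}}
\newcommand\Z{\mathbb{Z}}
\newcommand\MM{\mathbb{M}}
\newcommand\U{\mathcal{U}}
\newcommand\V{\mathcal{V}}
\newcommand\LL{\mathscr{L}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\acl}{\mathrm{acl}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\trdeg}{\mathrm{trdeg}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\hull}[1]{\langle #1\rangle}
\renewcommand{\models}{\vDash}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
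\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}

\begin{document}

\title[Generic multiplicative endomorphisms]{An elementary approach to generic multiplicative endomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of d'Elb\'ee's theorem that fields with a multiplicative endomorphism have a model companion, and that this theory is NSOP$_1$ and not simple. The proof uses only textbook algebra and model theory.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A \emph{multiplicative map} on a field $K$ is an endomorphism $\theta$ of the group $K^\times$, extended by $\theta(0)=0$. Write $T_0$ for the theory of fields with a multiplicative map, and $T$ for the theory of algebraically closed fields with a multiplicative map. The subject of this note is the main theorem of d'Elb\'ee's paper \cite{dE25}, which we reprove in all characteristics (Theorems \ref{thm_companion}, \ref{thm_nsop1} and \ref{thm_tp2}).

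\begin{alphatheorem}[d'Elb\'ee]\label{thm_A}
The theories $T_0$ and $T$ have a common model companion, ACFH, and it is the model completion of $T$. Every completion of ACFH is NSOP$_1$, and none is simple.
\end{alphatheorem}

The original proof has three substantial parts: a description of the existentially closed (e.c.) models, a proof that this description is first-order, and a Kim--Pillay style argument for NSOP$_1$. We replace each by a shorter argument, and we quote no result of \cite{dE25}.

\subsection*{Axioms}
In \cite[Section 2 and Appendix A]{dE25}, e.c.\ models are described by means of m-varieties and complete systems of minimal equations, which record the multiplicative relations of a tuple. These can be avoided. If $K$ is algebraically closed and $L\supseteq K$, then $L^\times/K^\times$ is torsion-free, so its finitely generated subgroups are free. After a monomial change of variables there are no relations left to record (Theorem \ref{thm_ec}).

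The resulting condition is the multiplicative counterpart of the one found by Haykazyan and Kirby for exponential fields \cite{HK21}. That it holds in ACFH is noted in \cite[Section 5]{dE25}; the point here is that it suffices. Chini \cite{Chi25} gives conditions of a similar shape for endomorphisms of definable vector spaces. In that work, the definability statement discussed next is a hypothesis.

\subsection*{Definability of freeness}
The condition is first-order because multiplicative freeness is definable in families. This is due to Zilber \cite{Zil05}. The proof recalled in \cite{dE25}, after Tran \cite{Tra17}, combines the indecomposability theorem, the classification of definable subgroups of tori, and the uniform definability of irreducible components; see also \cite{BGH14}. We use instead one observation about Newton polygons: an algebraic function of bounded degree has only finitely many possible orders of vanishing (Lemma \ref{lm_bound}). The idea of reading multiplicative relations from divisors comes from Zilber \cite{Zil06} and Hils \cite{Hil12}, who applied it to Kummer theory.

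\subsection*{Tree properties}
In \cite{dE25}, NSOP$_1$ is obtained from higher amalgamation, Shelah's lemma on independent systems, a description of types and of algebraic closure, and the axiomatic characterisation of Kim-independence. We only need to amalgamate three models, which takes one specialisation in the manner of Chatzidakis and Hrushovski \cite{CH99}. We then refute SOP$_1$ from its definition, by the Skolem hull argument of Chernikov and Ramsey \cite[Proposition 5.6]{CR16}, which we include in full. Skolem hulls are models, so model completeness is all we need to know about types. The formula that witnesses non-simplicity is one suggested in \cite{dE25}.

The last subsection, which is not needed for Theorem \ref{thm_A}, recovers d'Elb\'ee's description of Kim-independence. The results of \cite{dE25} on imaginaries and kernels are not treated here.

\section*{Preliminaries and notations}

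The language $\LL$ consists of the ring language and the symbol $\theta$. A symbol for the inverse would change nothing, since its graph is quantifier-free definable. For a tuple $a=(a_1,\dots,a_n)$ of nonzero elements and $m\in\Z^n$, put $a^m=a_1^{m_1}\cdots a_n^{m_n}$ and $\abs m=\max_i\abs{m_i}$. The tuple $a$ is \emph{multiplicatively independent} over a subfield $K$ if $a^m\notin K$ for all $m\neq0$. We apply $\theta$ to tuples coordinatewise.

Let $A$ and $B$ be extensions of an algebraically closed field $E$ inside a common field. They are algebraically independent over $E$ if and only if they are linearly disjoint over $E$ \cite[Chapter VIII]{Lan02}. We then call them \emph{independent} over $E$. In this case $A\cap B=E$, and the compositum of $A$ and $B$ is the fraction field of $A\otimes_EB$.

We use quantifier elimination for algebraically closed fields freely. We also use the following standard fact \cite[Chapter 8]{Hod93}: if the e.c.\ models of an inductive theory, such as $T$, form an elementary class, then the theory of this class is its model companion. A model companion of $T$ is a \emph{model completion} if any two of its models which extend a model $F$ of $T$ are elementarily equivalent over $F$.

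\section{Amalgamation in $T$}

\subsection{Gluing homomorphisms}

\begin{lemma}\label{lm_glue}
Let $L$ be an algebraically closed field and let $G,H$ be subgroups of $L^\times$. If homomorphisms $f:G\to L^\times$ and $g:H\to L^\times$ agree on $G\cap H$, then some multiplicative map on $L$ extends both.
\end{lemma}
\begin{proof}
The rule $xy\mapsto f(x)g(y)$ is a well-defined homomorphism $GH\to L^\times$. It extends to $L^\times$ because divisible abelian groups are injective.
\end{proof}

\begin{corollary}\label{cor_glue}\leavevmode
\begin{enumerate}
\item Every model of $T_0$ extends to a model of $T$.
\item $T$ has the amalgamation property.
\item Let $(K,\theta)\models T$, let $L\supseteq K$ be algebraically closed, and let $a,b\in(L^\times)^n$ with $a$ multiplicatively independent over $K$. Then $\theta$ extends to a multiplicative map on $L$ which sends $a$ to $b$.
\end{enumerate}
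\end{corollary}
\begin{proof}
Each item is a case of Lemma \ref{lm_glue}. For (1), let $L$ be the algebraic closure and $H=\{1\}$. For (2), embed the two extensions in an algebraically closed field so that they are independent over the base; they then intersect in the base. For (3), take $G=K^\times$ and let $H$ be generated by $a$. Then $H$ is free with basis $a$, and $G\cap H=\{1\}$.
\end{proof}

\subsection{Amalgamating three models}

\begin{proposition}\label{prop_3am}
Let $E\models T$, and let $A_1,A_2,A_3\models T$ extend $E$. For $1\le i<j\le3$, let $K_{ij}\models T$ extend $E$, and suppose given $\LL$-embeddings $A_i\to K_{ij}$ and $A_j\to K_{ij}$ over $E$ whose images are independent over $E$.

Then there are $\Omega\models T$ and $\LL$-embeddings $K_{ij}\to\Omega$ such that, for each $i$, the two resulting maps $A_i\to\Omega$ coincide. Moreover, the images of $A_1$ and $K_{23}$ are independent over $E$.
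\end{proposition}
\begin{proof}
We first amalgamate the fields. Choose transcendence bases $X_i$ of $A_i$ over $E$, and $X_{ij}$ of $K_{ij}$ over the compositum of $A_i$ and $A_j$. Regard these as six disjoint sets of indeterminates, and let $\Omega$ be the algebraic closure of the field they generate over $E$. Identify $A_i$ with $E(X_i)^\alg\subseteq\Omega$. Both in $K_{ij}$ and in $\Omega$, the compositum of $A_i$ and $A_j$ is the fraction field of $A_i\otimes_EA_j$. So these identifications extend to
\[K_{ij}=E(X_i,X_j,X_{ij})^\alg\subseteq\Omega .\]
By construction $A_1$ and $K_{23}$ are independent over $E$. Also $K_{12}$ and $K_{13}$ are independent over $A_1$, so $K_{12}\cap K_{13}=A_1$.

\begin{claim}
$(K_{12}^\times K_{13}^\times)\cap K_{23}^\times\subseteq A_2^\times A_3^\times$.
\end{claim}
\begin{proof}[Proof of the claim]
Let $r=pq$ with $p\in K_{12}^\times$, $q\in K_{13}^\times$ and $r\in K_{23}^\times$. There are a finite tuple $s$ from $X_1\cup X_{12}\cup X_{13}$ and nonzero polynomials $f\in A_2[S,U]$ and $g\in A_3[S,U]$ with $f(s,p)=g(s,q)=0$. Consider the following condition on a tuple $s'$ from $\Omega$:
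\begin{center}
$f(s',U)$ and $g(s',U)$ are nonzero, and have roots $p'$ and $q'$ with $p'q'=r$.
\end{center}
It is expressed by a ring formula over $K_{23}$, and it holds for $s$, which is algebraically independent over $K_{23}$. By quantifier elimination it holds outside the zero set of some nonzero polynomial. As $E$ is infinite, it holds for some $s'$ from $E$. Then $p'\in A_2$ and $q'\in A_3$, since these fields are algebraically closed.
\end{proof}

Let $\theta_{ij}$ be the multiplicative map of $K_{ij}$. Since $\theta_{12}$ and $\theta_{13}$ agree on $A_1$, Lemma \ref{lm_glue} gives a common extension $\theta'$ to $K_{12}^\times K_{13}^\times$. Now $\theta'$ agrees with $\theta_{23}$ on $A_2^\times$ and on $A_3^\times$. By the claim, they agree wherever both are defined. A second application of Lemma \ref{lm_glue} gives the required map on $\Omega$.
\end{proof}

\section{Existentially closed models}

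\begin{definition}
Let $K$ be an algebraically closed field and let $\varphi(x,y)$ be a quantifier-free ring formula over $K$, where $x$ and $y$ have the same length $n\ge1$. We call $\varphi$ \emph{free} if, for some algebraically closed $L\supseteq K$, it has a solution $(a,b)\in(L^\times)^{2n}$ with $a$ multiplicatively independent over $K$.
\end{definition}

\begin{theorem}\label{thm_ec}
A model $(K,\theta)$ of $T$ is e.c.\ if and only if, for every free formula $\varphi(x,y)$ over $K$, there is $a\in(K^\times)^n$ with $K\models\varphi(a,\theta(a))$.
\end{theorem}
\begin{proof}
The condition is necessary by Corollary \ref{cor_glue}(3).

Conversely, assume the condition, and consider an existential sentence over $K$ which holds in an extension $(L,\theta)\models T$. For each subterm $\theta(\rho)$, introduce an existentially quantified variable $w$, replace $\theta(\rho)$ by $\theta(w)$, and add the conjunct $w=\rho$. This puts the sentence in the form $\exists u\,\psi(u,\theta(u))$, with $\psi$ a quantifier-free ring formula over $K$. Let $s=(s_j)_j$ be a witness in $L$. We may assume that not all $s_j$ lie in $K$.

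The nonzero $s_j$ generate a subgroup of $L^\times/K^\times$. It is torsion-free, since $K$ is algebraically closed, and finitely generated, hence free abelian. Lift a basis to a tuple $a\in(L^\times)^n$. Then $a$ is multiplicatively independent over $K$, and
\[s_j=c_ja^{m_j},\qquad\theta(s_j)=\theta(c_j)\,\theta(a)^{m_j}\]
for some $c_j\in K$ (possibly zero) and $m_j\in\Z^n$. Let $\varphi(x,y)$ be obtained by clearing denominators in
\[\psi\bigl((c_jx^{m_j})_j,\ (\theta(c_j)y^{m_j})_j\bigr).\]
The solution $(a,\theta(a))$ shows that $\varphi$ is free. So $\varphi(\tilde a,\theta(\tilde a))$ holds for some $\tilde a\in(K^\times)^n$, and $(c_j\tilde a^{m_j})_j$ witnesses the sentence in $K$.
\end{proof}

\section{Axioms and the model completion}

\subsection{Freeness is first-order}

\begin{lemma}\label{lm_bound}
For all $n,D\geq1$ there is $N$ with the following property. Let $K$ be an algebraically closed field and $t$ a finite tuple of indeterminates. Let $a_1,\dots,a_n$ be nonzero elements of $K(t)^\alg$, each a root in $U$ of a nonzero polynomial in $K[t,U]$ of total degree at most $D$. If $a^m\notin K$ whenever $0<\abs m\le N$, then $a$ is multiplicatively independent over $K$.
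\end{lemma}
\begin{proof}
On $K(t)$, consider the valuation $-\deg$ and the valuations $\ord_P$ for $P\in K[t]$ irreducible. Let $\V$ be the set of all their extensions to $K(t)^\alg$. These take values in $\Q$ and are trivial on $K$.

Suppose that $v(u)=0$ for all $v\in\V$. The same then holds for the conjugates of $u$ over $K(t)$, so each coefficient $h$ of the minimal polynomial of $u$ satisfies $v(h)\ge0$ for all $v\in\V$. Thus $h$ is a polynomial of degree at most $0$. So $u$ is algebraic over $K$, that is, $u\in K$. Consequently
\begin{equation}\label{eq_linear}
a^m\in K\iff m_1v(a_1)+\dots+m_nv(a_n)=0\ \text{ for all }v\in\V.
\end{equation}

Fix $v\in\V$ and $j\le n$, and write the given equation for $a_j$ as $\sum_{i\le D}p_i(t)a_j^i=0$. Two of its nonzero terms have the same valuation, so
\[v(a_j)=\frac{v(p_i)-v(p_l)}{l-i}\qquad\text{for some }i<l\le D.\]
Here $v(p_i)$ and $v(p_l)$ are integers of absolute value at most $D$. Hence $v(a_j)$ lies in a finite set $R\subseteq\Q$ which depends only on $D$.

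The right side of \eqref{eq_linear} is therefore a homogeneous linear system whose set of rows is a subset of $R^n$. There are finitely many such systems. Choose $N$ so large that each of them which has a nonzero integer solution has one with $\abs m\le N$.
\end{proof}

Let $\varphi(x,y,z)$ be a quantifier-free ring formula without parameters, with $x$ and $y$ of length $n$. For $k\ge1$, let $\delta_{\varphi,k}(z)$ be the ring formula
\[\forall e_1\dots e_k\ \exists x\,y\ \Bigl(\varphi(x,y,z)\ \wedge\ \prod_{i\le n}x_iy_i\ne0\ \wedge\bigwedge_{0<\abs m\le k}x^m\notin\{e_1,\dots,e_k\}\Bigr).\]

\begin{proposition}\label{prop_definable}
There is $k=k(\varphi)$ such that, for every algebraically closed field $K$ and every tuple $c$ from $K$, the formula $\varphi(x,y,c)$ is free if and only if $K\models\delta_{\varphi,k}(c)$.
\end{proposition}
\begin{proof}
If $\varphi(x,y,c)$ is free, then $K\models\delta_{\varphi,k}(c)$ for all $k$, because extensions of algebraically closed fields are elementary. Conversely, if $K\models\delta_{\varphi,k}(c)$ for all $k$, then $\varphi(x,y,c)$ is free by compactness.

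So if the proposition fails, there are for each $k$ an algebraically closed field $K_k$ and a tuple $c_k$ satisfying $\delta_{\varphi,k}$ such that $\varphi(x,y,c_k)$ is not free. Fix a non-principal ultrafilter $\U$, and put $K=\prod_\U K_k$ and $c=(c_k)_\U$. As $\delta_{\varphi,k+1}$ implies $\delta_{\varphi,k}$, the tuple $c$ satisfies every $\delta_{\varphi,k}$. Hence $\varphi(x,y,c)$ is free. Let $(a,b)$ witness this.

Let $t$ be a tuple of $\trdeg(K(a,b)/K)$ indeterminates, and put $L=\prod_\U K_k(t)^\alg$. This is an algebraically closed extension of $K$. By \L o\'s's theorem, the diagonal image of $t$ in $L$ is algebraically independent over $K$. So we may assume that $a$ and $b$ lie in $K(t)^\alg\subseteq L$. Write $a=(a^{(k)})_\U$ and $b=(b^{(k)})_\U$.

Choose $D$ such that each coordinate of $a$ is a root of a nonzero polynomial in $K[t,U]$ of total degree at most $D$. Let $N$ be given by Lemma \ref{lm_bound} for $n$ and $D$. By \L o\'s's theorem, the following hold for almost all $k$:
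\begin{itemize}
\item $(a^{(k)},b^{(k)})$ is a solution of $\varphi(x,y,c_k)$ with nonzero coordinates;
\item each coordinate of $a^{(k)}$ is a root of a nonzero polynomial in $K_k[t,U]$ of total degree at most $D$;
\item $(a^{(k)})^m\notin K_k$ for each of the finitely many $m$ with $0<\abs m\le N$.
\end{itemize}
For such $k$, Lemma \ref{lm_bound} shows that $\varphi(x,y,c_k)$ is free, a contradiction.
\end{proof}

\subsection{The theory ACFH}

\begin{definition}
ACFH is the theory $T$ together with the following axiom for each formula $\varphi(x,y,z)$ as above:
\[\forall z\,\Bigl(\delta_{\varphi,k(\varphi)}(z)\ \rightarrow\ \exists x\,\bigl(x_1\cdots x_n\neq0\wedge\varphi(x,\theta(x),z)\bigr)\Bigr).\]
\end{definition}

\begin{theorem}\label{thm_companion}
ACFH is the model companion of $T$ and of $T_0$, and the model completion of $T$.
\end{theorem}
\begin{proof}
By Theorem \ref{thm_ec} and Proposition \ref{prop_definable}, the models of ACFH are exactly the e.c.\ models of $T$. So ACFH is the model companion of $T$, and also of $T_0$ by Corollary \ref{cor_glue}(1). Let $K_1,K_2\models\mathrm{ACFH}$ extend $F\models T$. By Corollary \ref{cor_glue}(2), they embed over $F$ in a common model of $T$, hence in a common model of ACFH. Both embeddings are elementary, so $K_1\equiv_FK_2$.
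\end{proof}

Model companions are unique, so this is the theory introduced in \cite{dE25}.

\section{NSOP$_1$ and non-simplicity}

\subsection{ACFH is NSOP$_1$}

Following \cite{DS04}, a formula $\varphi(x,y)$ has \emph{SOP$_1$} in a complete theory if there are tuples $(a_\eta)_{\eta\in2^{<\omega}}$ such that:
\begin{itemize}
\item $\{\varphi(x,a_{\beta\restriction i}):i<\omega\}$ is consistent for each $\beta\in2^\omega$;
\item $\varphi(x,a_{\eta1})\wedge\varphi(x,a_\nu)$ is inconsistent whenever $\nu$ extends $\eta0$.
\end{itemize}
The theory is \emph{NSOP$_1$} if no formula has SOP$_1$. The next lemma holds in any complete theory. It comes from the proof of \cite[Proposition 5.6]{CR16}; compare \cite[Proposition 2.4]{KR20}.

\begin{lemma}\label{lm_array}
If $\varphi(x,y)$ has SOP$_1$, then some model contains a tuple $b$ and a sequence of pairs $(c_i,d_i)_{i\le\omega+1}$, indiscernible over $b$, such that:
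\begin{enumerate}
\item $\varphi(b,c_i)$ holds for all $i$;
\item $\varphi(x,d_i)\wedge\varphi(x,c_j)$ is inconsistent for all $i<j$;
\item $c_i$ and $d_i$ have the same type over $\{c_j,d_j:j<i\}$ for all $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a finite set $\Delta$ of formulas. We define nodes $\eta_i$ and tuples $c_i,d_i$ for $i<\omega$, starting from the root $\eta_0$. There are finitely many $\Delta$-types over the finite set $\{c_j,d_j:j<i\}$. So there are $k<l$ such that
\[d_i:=a_{\eta_i0^k1}\qquad\text{and}\qquad c_i:=a_{\eta_i0^l1}\]
have the same $\Delta$-type over this set. Put $\eta_{i+1}=\eta_i0^l1$.

The $c_i$ lie along a branch, so (1) holds for some $b$. For $j>i$, the node of $c_j$ extends $\eta_i0^k0$, which gives (2). Condition (3) holds for the formulas of $\Delta$. These properties pass to subsequences, so by Ramsey's theorem we may also make the sequence $\Delta$-indiscernible over $b$. As $\Delta$ was arbitrary, compactness gives the lemma.
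\end{proof}

\begin{theorem}\label{thm_nsop1}
Every completion of ACFH is NSOP$_1$.
\end{theorem}
\begin{proof}
Suppose that an $\LL$-formula $\varphi(x,y)$ has SOP$_1$ in some completion. It still has SOP$_1$ after an expansion by Skolem functions. Apply Lemma \ref{lm_array} to the expanded theory, obtaining $b$ and $(c_i,d_i)_{i\le\omega+1}$ in a model $M$. Write $\hull S$ for the Skolem hull of $S\subseteq M$; its $\LL$-reduct is a model of ACFH. Put $E=\hull{c_i,d_i:i<\omega}$.

\begin{claim}
If $(u,w)$ is one of $(c_\omega,b)$, $(c_{\omega+1},b)$ and $(d_\omega,c_{\omega+1})$, then the fields $\hull{Eu}$ and $\hull{Ew}$ are independent over $E$.
\end{claim}
\begin{proof}[Proof of the claim]
A nontrivial linear relation between elements of $\hull{Ew}$, with coefficients in $\hull{Eu}$, can be written as
\[\sum_lf_l(u,e)\,g_l(w,e)=0,\qquad\text{with some }f_l(u,e)\neq0.\]
Here $f_l$ and $g_l$ are Skolem terms, and $e$ lists $(c_i,d_i)_{i<k}$ for some $k<\omega$. By indiscernibility over $b$, this statement remains true when $u$ is replaced by $c_k$ in the first two cases, and by $d_k$ in the third. The coefficients then lie in $E$. This proves linear disjointness.
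\end{proof}

Let $A_1=\hull{Eb}$, $A_2=\hull{Ec_\omega}$ and $A_3=\hull{Ec_{\omega+1}}$. By (3), there is an isomorphism $\sigma:A_2\to\hull{Ed_\omega}$ over $E$ with $\sigma(c_\omega)=d_\omega$. Now pass to $\LL$-reducts and let $K_{12}$, $K_{13}$ and $K_{23}$ all be $M$. Embed $A_2$ in $K_{23}$ by $\sigma$, and let the other five embeddings be inclusions. By the claim, Proposition \ref{prop_3am} applies. Enlarge the resulting $\Omega$ to a model of ACFH. The three embeddings $K_{ij}\to\Omega$ are then elementary.

Let $b',c',c''$ be the images in $\Omega$ of $b\in A_1$, $c_\omega\in A_2$ and $c_{\omega+1}\in A_3$. Condition (1), read in $K_{12}$ and in $K_{13}$, gives
\[\Omega\models\varphi(b',c')\wedge\varphi(b',c'').\]
Condition (2) for $d_\omega$ and $c_{\omega+1}$, read in $K_{23}$, gives
\[\Omega\models\neg\exists x\,\bigl(\varphi(x,c')\wedge\varphi(x,c'')\bigr).\]
This is a contradiction.
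\end{proof}

\subsection{ACFH is not simple}

\begin{theorem}\label{thm_tp2}
In every completion of ACFH, the formula $\theta(x+y)=z$ has TP$_2$. In particular, no completion is simple.
\end{theorem}
\begin{proof}
Let $(K,\theta)\models\mathrm{ACFH}$ and choose distinct elements $e_0,e_1,\dots$ of $K^\times$. Consider the array of formulas $\theta(x+e_i)=e_j$, for $i,j<\omega$. Two formulas in the same row $i$ contradict each other.

Now let $f:\omega\to\omega$ and $n<\omega$, and let $t$ be an indeterminate. By unique factorisation in $K[t]$, the tuple $(t+e_i)_{i<n}$ is multiplicatively independent over $K$. By Corollary \ref{cor_glue}(3), we can extend $\theta$ to $K(t)^\alg$ so that $\theta(t+e_i)=e_{f(i)}$ for $i<n$. As $K$ is e.c., these $n$ equations have a solution in $K$. So every path through the array is consistent. This is TP$_2$, which implies the tree property.
\end{proof}

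This completes the proof of Theorem \ref{thm_A}.

\subsection{A complement on Kim-independence}

Work in a monster model $\MM$ of a completion of ACFH. Let $\cl(S)$ be the smallest algebraically closed subfield which contains $S$ and is closed under $\theta$. It is a model of $T$ contained in $\acl(S)$. By Theorem \ref{thm_companion}, an embedding of $\cl(S)$ in $\MM$ is an elementary map, and any small model of $T$ extending $\cl(S)$ embeds in $\MM$ over $\cl(S)$. We use the following form of Kim's lemma.

\begin{fact}[{\cite[Theorem 3.16 and Proposition 3.19]{KR20}}]\label{fact_kim}
In an NSOP$_1$ theory, let $M$ be a model and let $(b_i)_{i<\omega}$ be a Morley sequence over $M$ in a global $M$-invariant extension of $\tp(b/M)$. Then $\tp(a/Mb)$ does not Kim-fork over $M$ if and only if there is $a'$ with $a'b_i\equiv_Mab$ for all $i$.
\end{fact}

\begin{corollary}[d'Elb\'ee]
Let $M\prec\MM$. Then $\tp(a/Mb)$ does not Kim-fork over $M$ if and only if $A=\cl(Ma)$ and $B=\cl(Mb)$ are independent over $M$.
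\end{corollary}
\begin{proof}
Enumerate $A$ and $B$, and let $q$ be a global extension of $\tp(B/M)$ which is finitely satisfiable in $M$. Put $R_0=M$, let $B_i$ realise $q$ over $R_i$, and put $R_{i+1}=\cl(R_iB_i)$. By finite satisfiability, $B_i$ and $R_i$ are linearly disjoint over $M$. Let $b_i\subseteq B_i$ correspond to $b$. Fact \ref{fact_kim} applies to the sequence $(b_i)$.

Suppose that $A$ and $B$ are independent over $M$. We construct conjugates $A^{(i)}$ of $A$ over $M$ such that $A^{(i)}$ is independent from $R_i$ over $M$ and $A^{(i)}B_j\equiv_MAB$ for $j<i$. Start with $A^{(0)}=A$. Given $A^{(i)}$, apply Proposition \ref{prop_3am} to $(A_1,A_2,A_3)=(A,R_i,B_i)$ and
\[K_{12}=\cl(A^{(i)}R_i),\qquad K_{13}=\cl(AB),\qquad K_{23}=R_{i+1},\]
using the maps $A\to A^{(i)}$ and $B_i\to B$ given by the enumerations, and inclusions otherwise. Embed $\Omega$ in $\MM$ over $R_{i+1}$, and let $A^{(i+1)}$ be the image of $A$. By compactness there is $a'$ as in Fact \ref{fact_kim}.

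Conversely, suppose that such an $a'$ exists but that some finite $u\subseteq A$ is not algebraically independent from $B$ over $M$. As $A\subseteq\acl(Ma)$, we may enlarge $u$ to a finite set invariant under $\Aut(\MM/Ma)$. The automorphisms over $M$ which send $ab$ to some $a'b_i$ then all send $u$ to the same finite set $u'$. So $u'$ is not independent from any $B_i$ over $M$. Since $B_i$ is independent from $R_i$ over $M$, transitivity gives $\trdeg(u'/R_{i+1})<\trdeg(u'/R_i)$ for every $i$, which is impossible.
\end{proof}

\end{document}
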